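\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Res}{Res}

\title[A determinant for Euler characters]{A determinant for Euler characters and super Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Sergeev and Veselov that the Euler supercharacters of orthosymplectic Lie superalgebras are, up to powers of 2, specialized super Jacobi polynomials. Both sides are shown to be the same bordered Cauchy determinant, by means of one identity from linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary explanation of a link between deformed Calogero--Moser systems and Lie superalgebras found by Sergeev and Veselov \cite{SV}. The super Jacobi polynomials $SJ_\lambda(u,v;k,p,q)$ are eigenfunctions of the deformed system of type $BC(m,n)$ \cite{SV2}. The Euler supercharacters $E_\lambda$ come from the super version of the Borel--Weil--Bott construction \cite{PS,Ser}, applied to a parabolic subalgebra with reductive part $\mathfrak{gl}(m,n)$. The main theorem of \cite{SV} says that, if one first puts $k=-1$, the limit $(p,q)\to(-1,0)$ exists and
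$$
SJ_\lambda(u,v;-1,-1,0)=2^{\,i(\lambda)-m}E_\lambda(u,v)
$$
for $\mathfrak{osp}(2m+1,2n)$, where $i(\lambda)$ is the number of $a$ with $\lambda_a+m-n\ge a$. A companion statement relates $\mathfrak{osp}(2m,2n)$ to the point $(p,q)=(0,0)$.

The original proof establishes a Weyl type formula for super Schur polynomials by induction and computes the Euler supercharacter of the trivial module combinatorially. It then factorizes interpolation $BC$ polynomials in Okounkov's binomial formula and concludes by a second induction. Sergeev and Zharinov \cite{SZ} later gave a more conceptual proof for $\mathfrak{osp}(2m+1,2n)$. It characterizes the polynomials by the deformed Calogero--Moser operator and the Pieri formula, and requires the limits of the Pieri coefficients (see also \cite{MS}).

The proof below uses none of these tools. We evaluate one determinant in two bases of a space of rational functions (Theorem \ref{det}) and apply the result twice. For monomials it turns Serganova's formula for $E_\lambda$ into a determinant with the block $2/(u_i-v_j)$, bordered by Chebyshev polynomials. For the eigenfunctions of the one-variable Jacobi operator it expresses $SJ_\lambda$ as a determinant with the block $1/(u_i-v_j)$, bordered by Jacobi polynomials. The existence of the limit and the power of 2 can then be read off, in both the odd and the even case (Theorems \ref{odd} and \ref{even}). The Weyl type formula for $SJ_\lambda$, the main step in \cite{SV}, follows by Laplace expansion.

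The monomial case of Theorem \ref{det} is due to Moens and Van der Jeugt \cite{MV}; we reprove it along with the general case. Kumari \cite{K} found an analogue of their formula for another family, the orthosymplectic Schur functions. Bordered Cauchy determinants are also familiar from the theory of Toeplitz determinants \cite{BF}. Our starting determinant is a generalized Schur function in the sense of \cite{SV4}, and viewing such functions as Pl\"ucker coordinates is a known idea (see Harnad and Lee \cite{HL}). Cheng and Wang \cite{CW} noticed the powers of 2, and used Cauchy's determinant to study Euler characters in low rank.

\section{A determinantal formula for generalized super Schur polynomials}

Fix $m,n\ge0$, put $d=m-n$, and let $\lambda$ belong to the set $H(m,n)$ of partitions with $\lambda_{m+1}\le n$. Denote its length by $l(\lambda)$ and its conjugate by $\lambda'$, and set
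$$
l_a=\lambda_a+d-a,\qquad k_c=\lambda'_c-d-c\qquad(a,c\ge1).
$$
Let $r=i(\lambda)$ and $s$ be the numbers of non-negative $l_a$ and $k_c$ respectively. Since $l_{m+1}<0$, we have $r\le m$. Fix $N\ge\max(m,l(\lambda))$. Every integer occurs exactly once among the numbers $k_c$ and $-1-l_a$ (\cite{Mac}, Ch.~I, (1.7)), and $-1-l_a=a-1-d$ for $a>N$. Hence
\begin{equation}\label{compl}
\{0,1,\dots,N-d-1\}=\{k_1,\dots,k_s\}\sqcup\{-1-l_a\mid r<a\le N\}.
\end{equation}
In particular $s=r-d$. We put $t=m-r=n-s$.

Rational functions of $z$ are expanded at $z=\infty$, and $\Res$ denotes the coefficient of $z^{-1}$. Let
$$
Q(z)=\prod_{i=1}^m(z-u_i),\qquad
R(z)=\frac{1}{Q(z)}\prod_{j=1}^n(z-v_j)=\sum_{a\ge0}h_a(u,v)z^{-d-a},
$$
and $h_a=0$ for $a<0$. The {\it super Schur polynomial} is $SP_\lambda(u,v)=\det(h_{\lambda_a-a+b})_{a,b=1}^N$.

Consider formal series
$$
f_l(z)=\sum_{i\ge0}c_i(l)z^{l-i},\qquad c_0(l)=1\qquad(l\in\mathbb Z),
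$$
which are polynomials for $l\ge0$, and monic polynomials $g_k(z)$ of degree $k\ge0$. We call $f,g$ a {\it dual pair} if
\begin{equation}\label{dual}
\Res f_lg_k=\delta_{l+k,-1}\qquad(l\in\mathbb Z,\ k\ge0).
\end{equation}
The monomials $z^l,z^k$ form such a pair. Define
\begin{equation}\label{S}
S_\lambda[f]=\det\left(\Res z^{b-1}f_{l_a}R\right)_{a,b=1}^N
=\det\Big(\sum_{i\ge0}c_i(l_a)h_{\lambda_a-a+b-i}\Big)_{a,b=1}^N.
\end{equation}
A row with $a>l(\lambda)$ has 1 on the diagonal and zeros to the left of it, so $N$ may be replaced here by $l(\lambda)$. For monomials $S_\lambda[f]=SP_\lambda$.

Let $\Delta(u)=\prod_{i<j}(u_i-u_j)$ and
$$
\Omega(u,v)=\frac{\prod_{i=1}^m\prod_{j=1}^n(u_i-v_j)}{\Delta(u)\Delta(v)}.
$$
For any two sequences of polynomials put
\begin{equation}\label{D}
D_\lambda[f,g]=\Omega(u,v)\det\begin{pmatrix}(u_i-v_j)^{-1}&f_{l_a}(u_i)\\ g_{k_c}(v_j)&0\end{pmatrix}.
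\end{equation}
The rows are labelled by $i\le m$ and $c\le s$, and the columns by $j\le n$ and $a\le r$. By antisymmetry, $D_\lambda[f,g]$ is a polynomial in $u,v$ and the coefficients of the $f_{l_a}$ and $g_{k_c}$.

In a non-zero term of the determinant the last $r$ columns use up $r$ of the first $m$ rows. Therefore {\it every term has exactly $t$ factors from the Cauchy block $(u_i-v_j)^{-1}$.}

\begin{thm}\label{det}
There is a sign $\epsilon=\pm1$, depending only on $\lambda,m,n$, such that for every dual pair
$$
S_\lambda[f]=\epsilon D_\lambda[f,g].
$$
\end{thm}

\begin{proof}
All signs in this proof are independent of $f$ and $g$. On the space of fractions $F=G/Q$, where $G$ is a polynomial in $z$ of degree less than $n+N$, consider the $n+N$ linear functionals
$$
F\mapsto F(v_j)\quad(1\le j\le n),\qquad F\mapsto\Res f_{l_a}F\quad(1\le a\le N).
$$
We compute their determinant in the two bases
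\begin{align*}
\mathrm{I}:&\quad z^{j-1}/Q\quad(1\le j\le n),&&z^{b-1}R\quad(1\le b\le N),\\
\mathrm{II}:&\quad (z-u_i)^{-1}\quad(1\le i\le m),&&g_k\quad(0\le k<N-d).
\end{align*}

The numerators $G$ in I are monic of degrees $0,\dots,n+N-1$. In II the numerators $g_kQ$ are monic of degrees $m,\dots,n+N-1$, and the numerators $Q/(z-u_i)$ have degree less than $m$. The coefficient matrix of the latter has determinant $\pm\Delta(u)$, because its product with the Vandermonde matrix is $\operatorname{diag}(Q'(u_i))$. Thus $\det_{\mathrm{II}}=\pm\Delta(u)\det_{\mathrm I}$.

Since $R(v_j)=0$, the matrix in the basis I is block triangular, and
$$
{\det}_{\mathrm I}=\pm\frac{\Delta(v)}{\prod_jQ(v_j)}\,S_\lambda[f].
$$
Consequently $S_\lambda[f]=\pm\Omega\det_{\mathrm{II}}$.

In the basis II we use (\ref{dual}) and
$$
\Res\frac{f_l(z)}{z-u_i}=\begin{cases}f_l(u_i),&l\ge0,\\0,&l<0.\end{cases}
$$
A functional with $a>r$ takes the value 1 on $g_{-1-l_a}$ and 0 on all other basis vectors. Delete these functionals and the corresponding vectors. By (\ref{compl}), what remains is the matrix in (\ref{D}) with the Cauchy block multiplied by $-1$. This changes the determinant by the factor $(-1)^t$, and the theorem follows.
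\end{proof}

We shall not need the value of $\epsilon$. In particular, we have recovered the formula of \cite{MV} in the form
\begin{equation}\label{MV}
SP_\lambda(x,y)=\epsilon\,\Omega(x,y)\det M,\qquad
M=\begin{pmatrix}(x_i-y_j)^{-1}&x_i^{l_a}\\ y_j^{k_c}&0\end{pmatrix}.
\end{equation}

\section{Euler supercharacters for $\mathfrak{osp}(2m+1,2n)$}

Let $\pm\varepsilon_i,\pm\delta_j$ be the non-zero weights of the standard representation, and put
$$
x_i=e^{\varepsilon_i},\quad y_j=e^{\delta_j},\quad u_i=x_i+x_i^{-1},\quad v_j=y_j+y_j^{-1}.
$$
The Weyl group is $W_0=T\rtimes(S_m\times S_n)$, where $T=\mathbb Z_2^{m+n}$ acts by inverting the variables $x_i,y_j$.

The {\it Euler supercharacter} $E_\lambda$ is attached to the polynomial $\mathfrak{gl}(m,n)$-module with supercharacter $SP_\lambda(x,y)$. As in \cite{SV}, Section 3, it is given by Serganova's formula (\cite{Ser}, (3.1)), which here reads
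\begin{equation}\label{Ser}
E_\lambda=\sum_{w\in W_0}w\Big(\frac{x^{\rho_m}y^{\rho_n}}{\Delta(u)\Delta(v)}\;\Xi\;SP_\lambda(x,y)\prod_{i,j}(1-x_i^{-1}y_j^{-1})\Big).
\end{equation}
Here $x^{\rho_m}=\prod_ix_i^{m-i}$, $y^{\rho_n}=\prod_jy_j^{n-j}$ and $\Xi=\prod_i\xi(x_i)\prod_j\eta(y_j)$, with
$$
\xi(x)=\frac{x^{1/2}}{x^{1/2}-x^{-1/2}},\qquad\eta(y)=\frac{y^{1/2}}{y^{1/2}+y^{-1/2}}.
$$
For $u=x+x^{-1}$ and $v=y+y^{-1}$ introduce the monic Chebyshev polynomials
\begin{equation}\label{cheb}
\varphi_l(u)=\frac{x^{l+1/2}-x^{-l-1/2}}{x^{1/2}-x^{-1/2}},\qquad
\psi_k(v)=\frac{y^{k+1/2}+y^{-k-1/2}}{y^{1/2}+y^{-1/2}}.
\end{equation}

\begin{thm}\label{Euler}
For $\mathfrak{osp}(2m+1,2n)$ we have $E_\lambda=2^t\epsilon D_\lambda[\varphi,\psi]$.
\end{thm}

\begin{proof}
Summation over $S_m\times S_n$ in (\ref{Ser}) replaces $x^{\rho_m}y^{\rho_n}$ by $\Delta(x)\Delta(y)$. Substituting (\ref{MV}) and using
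\begin{equation}\label{uv}
(x-y)(1-x^{-1}y^{-1})=u-v,
\end{equation}
we get
\begin{equation}\label{avg}
E_\lambda=\epsilon\,\Omega(u,v)\sum_{\tau\in T}\tau(\Xi\det M).
\end{equation}
This sum is the result of applying to $\det M$ the operators
$$
AF=\xi(x)F(x)+\xi(x^{-1})F(x^{-1}),\qquad BF=\eta(y)F(y)+\eta(y^{-1})F(y^{-1})
$$
in each $x_i$ and each $y_j$ respectively. The variable $x_i$ occurs only in the $i$-th row of $M$, and $y_j$ only in the $j$-th column. So we may apply $A$ to the entries of the first $m$ rows and $B$ to the entries of the first $n$ columns.

Clearly $Ax^l=\varphi_l(u)$ and $By^k=\psi_k(v)$. Moreover $A1=B1=By^{-1}=1$ and $Ax^{-1}=-1$, so by (\ref{uv})
\begin{equation}\label{two}
AB\,\frac1{x-y}=\frac{A1\cdot B1-Ax^{-1}\cdot By^{-1}}{u-v}=\frac2{u-v}.
\end{equation}
We obtain the matrix in (\ref{D}) with its Cauchy block doubled, which multiplies the determinant by $2^t$.
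\end{proof}

\section{Super Jacobi polynomials for $k=-1$}

We first recall the definition. Let $p+2q\notin\mathbb Z$. The monic Jacobi polynomial $f_l(z;p,q)$, $l\ge0$, is the eigenfunction of
$$
L_{p,q}=(z^2-4)\partial_z^2+\big((1-p-2q)z-2p\big)\partial_z
$$
with eigenvalue $e(l)=l(l-p-2q)$. It is proportional to the classical $P_l^{(\alpha,\beta)}(z/2)$ with $\alpha=-p-q-\frac12$ and $\beta=-q-\frac12$. At $k=-1$ the Jacobi polynomials in $K\ge l(\lambda)$ variables are
\begin{equation}\label{J}
J_\lambda(u_1,\dots,u_K)=\frac{\det\big(f_{\lambda_a+K-a}(u_i;p,q)\big)_{i,a=1}^K}{\Delta(u)}
\end{equation}
(\cite{OO}, Proposition 7.1).

The {\it Jacobi symmetric function} $\mathcal J_\lambda(d)$ at $k=-1$ is the element of the algebra $\Lambda$ of symmetric functions, with coefficients rational in a parameter $d$, whose restriction to $K$ variables at $d=K$ is (\ref{J}) for all large $K$. This property determines it, since restriction to $K$ variables is injective in degrees at most $K$. The {\it super Jacobi polynomial} $SJ_\lambda(u,v;-1,p,q)$ is the image of $\mathcal J_\lambda(m-n)$ under the homomorphism that sends the power sums to $\sum_iu_i^a-\sum_jv_j^a$, or equivalently the complete symmetric functions to $h_a(u,v)$. See \cite{SV2}, and Section 5 of either \cite{SV} or \cite{SV4}.

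From now on $k$ is used only as an index. For every $l\in\mathbb Z$ the equation $L_{p,q}f_l=e(l)f_l$ has a unique formal solution $f_l=\sum_{i\ge0}c_i(l)z^{l-i}$ with $c_0=1$. Indeed, with $c_{-1}=0$ it is equivalent to
\begin{equation}\label{rec}
i(p+2q+i-2l)\,c_i=2p(l-i+1)\,c_{i-1}+4(l-i+1)(l-i+2)\,c_{i-2}.
\end{equation}
Thus each $c_i(l)$ is a rational function of $l$ with no integer poles. For $l\ge0$ we have $c_i(l)=0$ when $i>l$, and $f_l$ is the Jacobi polynomial. Following \cite{SV}, put $g_k(z)=f_k(z;-p,-1-q)$ for $k\ge0$.

\begin{lemma}\label{adj}
The sequences $f,g$ form a dual pair.
\end{lemma}

\begin{proof}
Since $\Res$ vanishes on derivatives, the adjoint of $L_{p,q}$ for the pairing $\Res FG$ is
$$
\partial_z^2\circ(z^2-4)-\partial_z\circ\big((1-p-2q)z-2p\big)=L_{-p,-1-q}+1+p+2q.
$$
Its eigenvalue on $g_k$ is $(k+1)(k+1+p+2q)=e(-1-k)$. The numbers $e(l)$, $l\in\mathbb Z$, are distinct because $p+2q\notin\mathbb Z$. So $\Res f_lg_k=0$ unless $l=-1-k$, and in that case $f_lg_k$ has leading term $z^{-1}$.
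\end{proof}

\begin{thm}\label{Jac}
For $p+2q\notin\mathbb Z$ we have $SJ_\lambda(u,v;-1,p,q)=\epsilon D_\lambda[f,g]$.
\end{thm}

\begin{proof}
Consider the element
$$
\det\Big(\sum_{i\ge0}c_i(\lambda_a+d-a)\,h_{\lambda_a-a+b-i}\Big)_{a,b=1}^{l(\lambda)}
$$
of $\Lambda$, where the $h_a$ are now the complete symmetric functions. Its coefficients are rational in $d$. Its restriction to $K\ge l(\lambda)$ variables at $d=K$ is $S_\lambda[f]$ for $(m,n)=(K,0)$. By Lemma \ref{adj} and Theorem \ref{det} this is (\ref{J}) up to a sign. The sign is $+$, because for monomials the identity is the usual Jacobi--Trudi formula.

Hence this element is $\mathcal J_\lambda(d)$, and so $SJ_\lambda=S_\lambda[f]$ for all $m,n$. Now apply Theorem \ref{det}.
\end{proof}

Only the {\it polynomials} $f_l,g_k$ enter $D_\lambda[f,g]$. Their coefficients are found from (\ref{rec}) with $1\le i\le l$, where $i-2l<0$. So $f_l(z;p,q)$, $l\ge0$, is regular in $(p,q)$ wherever $p+2q\le0$. This covers the four points
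$$
(p,q)=(-1,0),\quad(1,-1),\quad(0,0),\quad(0,-1),
$$
at which $(\alpha,\beta)$ equals $(\frac12,-\frac12)$, $(-\frac12,\frac12)$, $(-\frac12,-\frac12)$, $(\frac12,\frac12)$ respectively. For these parameters the Jacobi polynomials are the four kinds of Chebyshev polynomials (\cite{Sz}, (4.1.7) and (4.1.8)). We can now prove the main theorem (\cite{SV}, Theorem 4.6).

\begin{thm}\label{odd}
For every $\lambda\in H(m,n)$ the polynomial $SJ_\lambda(u,v;-1,p,q)$ has a limit as $(p,q)\to(-1,0)$, and
$$
SJ_\lambda(u,v;-1,-1,0)=2^{\,i(\lambda)-m}E_\lambda(u,v),
$$
where $E_\lambda$ is the Euler supercharacter of $\mathfrak{osp}(2m+1,2n)$.
\end{thm}

\begin{proof}
In this limit $f_l\to\varphi_l$ and $g_k\to\psi_k$ for $l,k\ge0$. By Theorem \ref{Jac}, $SJ_\lambda$ tends to $\epsilon D_\lambda[\varphi,\psi]$, which equals $2^{-t}E_\lambda$ by Theorem \ref{Euler}.
\end{proof}

\section{The case of $\mathfrak{osp}(2m,2n)$}

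Let $m\ge1$. The Euler supercharacter is again given by (\ref{Ser}), with two changes (\cite{SV}, Section 8). First,
$$
\xi(x)=1,\qquad\eta(y)=\frac{y}{y-y^{-1}}.
$$
Second, $T$ is replaced by its subgroup of elements that invert an even number of the $x_i$. Let $\theta$ be the inversion of $x_m$, and let $i^*(\lambda)$ be the number of positive $l_a$. Note that $i^*(\lambda)=m$ exactly when $\lambda_m>n$. The following is Theorem 8.3 of \cite{SV}.

\begin{thm}\label{even}
For every $\lambda\in H(m,n)$ the polynomial $SJ_\lambda(u,v;-1,p,q)$ has a limit as $(p,q)\to(0,0)$, and
$$
SJ_\lambda(u,v;-1,0,0)=\begin{cases}2^{\,i^*(\lambda)-m+1}E_\lambda,&\lambda_m\le n,\\ E_\lambda+\theta(E_\lambda),&\lambda_m>n.\end{cases}
$$
\end{thm}

\begin{proof}
By Theorem \ref{Jac} the limit is $\epsilon D_\lambda[\varphi,\psi]$, where now
$$
\varphi_0=1,\qquad\varphi_l(u)=x^l+x^{-l}\quad(l>0),\qquad\psi_k(v)=\frac{y^{k+1}-y^{-k-1}}{y-y^{-1}}.
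$$
Formula (\ref{avg}) holds with the sum over the subgroup. Therefore $E_\lambda\pm\theta(E_\lambda)$ is computed as in Theorem \ref{Euler}, with $A$ replaced by $A_\pm F=F(x)\pm F(x^{-1})$. We have $By^k=\psi_k(v)$ and $By^{-1}=0$, so the first equality in (\ref{two}) gives
$$
A_+B\,\frac1{x-y}=\frac2{u-v},\qquad A_-B\,\frac1{x-y}=0.
$$
Further, $A_+x^l=\varphi_l(u)$ for $l>0$, while $A_+1=2\varphi_0$. So we gain a factor $2^t$ from the Cauchy block, and one more factor 2 if some $l_a$ is zero:
$$
E_\lambda+\theta(E_\lambda)=2^{\,m-i^*(\lambda)}\epsilon D_\lambda[\varphi,\psi].
$$
This settles the case $\lambda_m>n$.

If $\lambda_m\le n$, then $t>0$ or $l_m=0$. The determinant for $A_-$ vanishes in the first case because its Cauchy block is zero, and in the second because $A_-1=0$ gives a zero column. Hence $\theta(E_\lambda)=E_\lambda$, and the claim follows.
\end{proof}

\section{Weyl type formula}

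The proofs of Theorems \ref{odd} and \ref{even} are complete. We now show that the Weyl type formula (\cite{SV}, Theorem 4.1) also follows from the determinant. Let $\Pi_\lambda$ be the product of the $u_i-v_j$ over the pairs with $i\le r$ or $j\le s$. Put
$$
F_\lambda=\prod_{i\le r}f_{l_i}(u_i)\prod_{i>r}f_{m-i}(u_i),\qquad
G_\lambda=\prod_{j\le s}g_{k_j}(v_j)\prod_{j>s}g_{n-j}(v_j).
$$

\begin{corollary}
With $f,g$ as in Section 4,
\begin{equation}\label{Weyl}
SJ_\lambda(u,v;-1,p,q)=(-1)^{st+\sum_{a>r}\lambda_a}\sum_{w\in S_m\times S_n}w\left[\frac{\Pi_\lambda F_\lambda G_\lambda}{\Delta(u)\Delta(v)}\right].
\end{equation}
\end{corollary}

\begin{proof}
Let $f,g$ be any dual pair. Write $u=(u',u'')$ and $v=(v',v'')$, where $u''$ and $v''$ consist of the last $t$ variables. Summing first over the subgroup $H=S_r\times S_t\times S_s\times S_t$ turns the sum in (\ref{Weyl}) into
$$
\sum_{w\in(S_m\times S_n)/H}w\left[\frac{\Pi_\lambda\Delta(u'')\Delta(v'')}{\Delta(u)\Delta(v)}\det\big(f_{l_a}(u'_i)\big)\det\big(g_{k_c}(v'_j)\big)\right].
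$$
By Cauchy's formula the fraction equals $\pm\Omega(u,v)\det\big((u''_i-v''_j)^{-1}\big)$. So up to sign this is the Laplace expansion of (\ref{D}) along the last $r$ columns and the last $s$ rows. The sum is therefore $\pm S_\lambda[f]$, with a sign independent of $f,g$.

To find the sign, take monomials and put $u''=v''$. Only the identity coset survives, and it gives
$$
(-1)^{st}\prod_{i\le r,\ j\le s}(u_i-v_j)\,S_\mu(u')S_\nu(v').
$$
Here $S_\mu,S_\nu$ are Schur polynomials, with $\mu_a=\lambda_a-s$ for $a\le r$ and $\nu_c=\lambda'_c-r$ for $c\le s$. On the other hand, $S_\lambda[f]$ becomes $SP_\lambda(u',v')$. Since $\lambda$ lies in $H(r,s)$ and contains the $r\times s$ rectangle, the Berele--Regev factorization \cite{BR} says that $SP_\lambda(u',v')$ is the same product with $(-1)^{|\nu|}$ in place of $(-1)^{st}$. Finally, $|\nu|=\sum_{a>r}\lambda_a$.
\end{proof}

\begin{remark}
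The preprint version of \cite{SV} has the sign $(-1)^{\sum_{a>m}\lambda_a}$ in (\ref{Weyl}). This is correct when $r=m$, but not in general. For $m=n=2$ and $\lambda=(1)$ the sum equals $v_1+v_2-u_1-u_2=-SJ_\lambda$. The same sign appears there in the formula for $E_\lambda$, so the main theorem is not affected.
\end{remark}

\section{Concluding remarks}

The determinant (\ref{D}) accounts for three features of the theorem. The exponent $m-i(\lambda)$ counts the Cauchy entries in each of its terms, and each entry contributes the factor 2 from (\ref{two}). The substitution $(p,q)\mapsto(-p,-1-q)$ in the second group of variables is the passage to the adjoint Jacobi operator. The limits exist because the series $f_l$ with $l<0$, which can be singular at the special points, do not occur in (\ref{D}).

Sergeev and Veselov also derive Pieri and Jacobi--Trudi formulas for the specialized polynomials, and versions of their theorem for other parabolic subalgebras. We have not used or reconsidered these further results.

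\begin{thebibliography}{99}

\bibitem{BF} E.L. Basor, P.J. Forrester, {\it Formulas for the evaluation of Toeplitz determinants with rational generating functions.} Math. Nachr. {\bf 170} (1994), 5--18.

\bibitem{BR} A. Berele, A. Regev, {\it Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras.} Adv. Math. {\bf 64} (1987), 118--175.

\bibitem{CW} S.-J. Cheng, W. Wang, {\it Remarks on modules of the ortho-symplectic Lie superalgebras.} Bull. Inst. Math. Acad. Sinica (N.S.) {\bf 3} (2008), 353--372.

\bibitem{HL} J. Harnad, E. Lee, {\it Symmetric polynomials, generalized Jacobi--Trudi identities and $\tau$-functions.} arXiv:1304.0020.

\bibitem{K} N. Kumari, {\it A determinantal formula for orthosymplectic Schur functions.} arXiv:2401.01723.

\bibitem{Mac} I.G. Macdonald, {\it Symmetric functions and Hall polynomials.} 2nd edition, Oxford Univ. Press, 1995.

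\bibitem{MV} E.M. Moens, J. Van der Jeugt, {\it A determinantal formula for supersymmetric Schur polynomials.} J. Algebraic Combin. {\bf 17} (2003), 283--307.

\bibitem{MS} G.S. Movsisyan, A.N. Sergeev, {\it Supergroup $OSP(2,2n)$ and super Jacobi polynomials.} arXiv:1906.09753.

\bibitem{OO} A. Okounkov, G. Olshanski, {\it Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity.} Contemp. Math. {\bf 417} (2006), 281--318.

\bibitem{PS} I. Penkov, V. Serganova, {\it Cohomology of $G/P$ for classical complex Lie supergroups $G$ and characters of some atypical $G$-modules.} Ann. Inst. Fourier {\bf 39} (1989), 845--873.

\bibitem{Ser} V. Serganova, {\it Characters of irreducible representations of simple Lie superalgebras.} Proc. ICM (Berlin, 1998), Doc. Math., Extra Vol. II, 583--593.

\bibitem{SV2} A.N. Sergeev, A.P. Veselov, {\it $BC_\infty$ Calogero--Moser operator and super Jacobi polynomials.} Adv. Math. {\bf 222} (2009), 1687--1726.

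\bibitem{SV} A.N. Sergeev, A.P. Veselov, {\it Euler characters and super Jacobi polynomials.} Adv. Math. {\bf 226} (2011), 4286--4315; arXiv:0905.2603. Section and theorem numbers refer to the preprint.

\bibitem{SV4} A.N. Sergeev, A.P. Veselov, {\it Jacobi--Trudy formula for generalised Schur polynomials.} arXiv:0905.2557.

\bibitem{SZ} A.N. Sergeev, E.D. Zharinov, {\it Pieri formulae and specialisation of super Jacobi polynomials.} Izv. Saratov Univ. Math. Mech. Inform. {\bf 19} (2019), no.~4, 377--388.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal polynomials.} 4th edition, Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
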